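\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{\mathds{R}}
\newcommand{\nat}{\mathds{N}}
\newcommand{\EE}{\mathds{E}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\bone}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\test}{\mathcal{C}_c^\infty(\real^d)}
\newcommand{\hess}{\mathbf{H}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\tr}{\operatorname{tr}}
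\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\bfseries Infinitesimally invariant measures of non-degenerate L\'evy-type operators are invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every infinitesimally invariant probability measure of a non-degenerate L\'evy-type operator is shown to be invariant for an associated time-homogeneous Markov process. The characteristics are merely Borel measurable, and neither a core nor uniqueness for the martingale problem is assumed. Non-degeneracy holds if, at almost every point, the diffusion matrix is invertible or the jump kernel has an infinite absolutely continuous part. The process can be chosen to converge to equilibrium in total variation from every initial law that has a density with respect to the given measure. Infinite measures and L\'evy-driven stochastic differential equations with Borel coefficients are treated as well.
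\end{abstract}

\section{Introduction}

The equilibria of a Markov process can seldom be computed from its transition probabilities. What is usually known is the action of its generator $\cA$ on test functions. One therefore looks for measures $\eta$ such that $\cA f\in L^1(\eta)$ and
\begin{align}\label{eq_inf}
\int\cA f\,\diff\eta=0\quad\text{for all }f\in\test .
\end{align}
Such measures are called \textbf{infinitesimally invariant}.

For L\'evy-type operators, Behme and Oechsler \cite{BO} rewrite \eqref{eq_inf} as a distributional equation, which on the real line becomes a Volterra--Fredholm integral equation. To conclude that a solution is an invariant law, they assume that $\cA$ generates a Feller process and that the test functions are a core, see \cite[Cor.~5.1 and Thm.~6.2]{BO}. A core is also assumed in the recent work \cite{KMS}. This leaves a basic question. Given only the operator and a solution $\eta$ of \eqref{eq_inf}, is there a time-homogeneous Markov process associated to $\cA$ for which $\eta$ is invariant?

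The available answers rest on uniqueness or on regularity. By Echeverr\'ia's theorem \cite{Ech} and its extensions \cite{BK,EK,KS}, a probability solution of \eqref{eq_inf} is the marginal law of a stationary solution of the martingale problem. That solution is Markov if the martingale problem is well-posed, but it need not be Markov otherwise. Well-posedness can fail even for uniformly elliptic diffusions with bounded measurable coefficients \cite{Nad}, and for stable-like jump kernels the classical criteria require continuity in the space variable, cf.\ \cite{BT}. Krylov's selection \cite[Ch.~12]{SV} yields Markov solutions without uniqueness, but it does not preserve a prescribed marginal law. Symmetric operators can be treated by Dirichlet forms. In the non-symmetric case the result closest to ours is due to Stannat \cite{Sta}, see also \cite[Ch.~5]{BKRS}. He constructs a sub-Markov semigroup on $L^1(\eta)$ for locally uniformly elliptic operators without jumps, assuming that the diffusion matrix and the density of $\eta$ are weakly differentiable. For time-dependent forward equations, a non-local superposition principle is proved in \cite{RXZ}, and time-inhomogeneous Markov representations of diffusion type are studied in \cite{BCR,RR}.

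In this article we answer the question affirmatively for non-degenerate L\'evy-type operators. It suffices that at $\eta$-almost every point either the diffusion matrix is invertible or the absolutely continuous part of the jump kernel has infinite mass. No continuity, local boundedness or uniform ellipticity is required. The drift and the remaining jumps are arbitrary, and $\eta$ need not have a density. Within this class, \eqref{eq_inf} therefore describes exactly the invariant laws of the associated Markov processes, and so does the equation of \cite{BO} wherever it applies. We also show that the equilibrium is attained in the long run. Fully degenerate operators are not covered, and for them we do not know the answer.

The proof approximates $\cA$ by Markov chains which preserve $\eta$ exactly. Their construction uses the convexity inequality behind Echeverr\'ia's theorem, cf.\ \cite[Thm.~4.9.17]{EK}, together with Strassen's theorem \cite{Str}. The difficulty is that weak limits of Markov processes can have memory, so that strong convergence of the resolvents is needed. The usual H\"older and Krylov estimates are not available under our assumptions; the $L^p$ form of the latter fails even for uniformly elliptic stable-like kernels \cite{JX}. Instead, we build a growing part of the jump kernel explicitly into the chains, which makes an energy estimate usable for singular $\eta$. The diffusion part is handled by compensated compactness \cite{Tar}. Here we borrow the use of weak-type bounds from De Philippis and Rindler \cite{DPR}.

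Section \ref{sec_prelim} fixes notation and collects the results we quote. Section \ref{sec_op} introduces the operators. In Section \ref{sec_inf} we construct the chains and prove compactness. Section \ref{sec_markov} contains the main results, Theorems \ref{thm_main}, \ref{thm_conv} and \ref{thm_radon}. Section \ref{sec_sde} applies them to stochastic differential equations (SDEs), and Section \ref{sec_deg} describes what remains open.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notations}

Open balls are denoted by $B(x,r)$ and Lebesgue measure by $\Leb$. We write $\hess f$ for the Hessian of $f$. For matrices we set $M\cdot N=\sum_{i,j}M_{ij}N_{ij}$ and $|M|^2=M\cdot\overline M$, and for a matrix-valued measure $\hess\cdot M=\sum_{i,j}\partial_i\partial_jM_{ij}$. A kernel $K$ acts on functions by $Kf(x)=\int f(z)K(x,\diff z)$ and on measures by $\eta K=\int K(x,\cdot)\eta(\diff x)$.

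Let $\eta$ be a probability measure on $\real^d$, and let $\|\cdot\|_p$ be the norm of $L^p(\eta)$. For test functions, $\|\cdot\|_\infty$ is the supremum over $\real^d$. A \textbf{Markov operator} is a positive linear operator $S$ on $L^1(\eta)$ with $S1=1$ and $\int Sf\,\diff\eta=\int f\,\diff\eta$. It is a contraction on each $L^p(\eta)$, and it is induced by a probability kernel preserving $\eta$. Its adjoint $S^*$, defined by $\int g\,Sf\,\diff\eta=\int f\,S^*g\,\diff\eta$, is again a Markov operator. Operators are extended linearly to complex-valued functions.

\subsection{Results from the literature}

\begin{theorem}[{\cite[Thm.~8]{Str}}]\label{thm_strassen}
Let $\alpha,\beta$ be probability measures on $\real^N$ with finite first moments such that $\int\Phi\,\diff\alpha\le\int\Phi\,\diff\beta$ for all convex $\Phi$. Then there are random vectors $\xi\sim\alpha$ and $\zeta\sim\beta$ with $\EE[\zeta|\xi]=\xi$.
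\end{theorem}

By approximation, it is enough to check the hypothesis for smooth convex $\Phi$ with bounded gradient. The next result is a special case of the structure theorem of De Philippis and Rindler.

\begin{theorem}[{\cite[Thm.~1.1]{DPR}}]\label{thm_dpr}
Let $\mu=(M,F,F_0)$ be a finite measure on an open ball with values in $\real^{d\times d}\times\real^d\times\real$ such that $\hess\cdot M-\nabla\cdot F+F_0=0$ in the sense of distributions. Then for almost every $x$ with respect to the singular part of $|\mu|$ there is $\xi\ne0$ with $\xi\cdot\frac{\diff M}{\diff|\mu|}(x)\xi=0$.
\end{theorem}

\begin{theorem}[Mikhlin--H\"ormander, {\cite[Thm.~6.2.7]{Gra}}]\label{thm_mikhlin}
Let $\sigma$ be smooth with $|\partial^\alpha\sigma(\xi)|\le A|\xi|^{-|\alpha|}$ for $|\alpha|\le d+1$. Then the Fourier multiplier $\sigma(D)$ satisfies $\Leb\{|\sigma(D)g|>s\}\le C_dAs^{-1}\int|g|\,\diff x$ for all $g\in\test$ and $s>0$.
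\end{theorem}

\begin{theorem}[Jacobs--de Leeuw--Glicksberg, {\cite[Thm.~V.2.14]{EN}}]\label{thm_jdlg}
Suppose that all orbits of a strongly continuous semigroup on a complex Banach space are relatively compact. Then the space is the direct sum of the vectors whose orbits tend to $0$ and the closed span of the eigenvectors of the generator with eigenvalues in $i\real$.
\end{theorem}

\section{L\'evy-type operators}\label{sec_op}

A \textbf{L\'evy-type operator} with \textbf{characteristic triplet} $(a,b,\Pi)$ is given by
\begin{align}\label{eq_op}
\cA f(x)=a(x)\cdot\nabla f(x)+\tfrac12b(x)\cdot\hess f(x)+\int\big(f(x+y)-f(x)-\nabla f(x)\cdot y\bone_{\{|y|<1\}}\big)\Pi(x,\diff y)
\end{align}
for smooth $f$ that are constant outside a compact set. Here $a$ is a Borel vector field, $b$ is a Borel field of symmetric positive semidefinite matrices, and $\Pi$ is a kernel such that each $\Pi(x,\cdot)$ is a L\'evy measure without mass at $0$. The second-order term $\frac12\nabla\cdot b\nabla f$ used in \cite{BO} has this form after a change of the drift.

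\begin{definition}\label{def_nd}
Let $\eta$ be a Radon measure on $\real^d$. Consider a $\sigma$-finite measure $m$ and a Borel function $k:\real^d\times\real^d\to[0,\infty)$ with
\begin{align}\label{eq_minor}
\int_Bk(x,z)\,m(\diff z)\le\Pi(x,B-x)\quad\text{for all $x$ and all Borel sets $B$},
\end{align}
and set
\[
\Omega_1=\{x:\det b(x)>0\},\quad\Omega_2=\Big\{x:\int k(x,z)\,m(\diff z)=\infty\Big\},\quad\Omega_3=\{x:\eta(\{x\})>0\}.
\]
We call $\cA$ \textbf{non-degenerate} with respect to $\eta$ if $m$ and $k$ can be chosen such that $\eta$ is concentrated on $\Omega_1\cup\Omega_2\cup\Omega_3$.
\end{definition}

\begin{remark}
In the main case $m=\Leb$, and $k(x,x+\cdot)$ is a jointly measurable density of the absolutely continuous part of $\Pi(x,\cdot)$. For instance, $\Omega_2=\real^d$ whenever $\Pi(x,\diff y)\ge c(x)|y|^{-d}\bone_{\{|y|<r(x)\}}\diff y$ with positive Borel functions $c$ and $r$. This includes stable-like operators with an arbitrary Borel index. Passing to an equivalent measure, we may always assume that $m$ is a probability measure, and we do so in the proofs.
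\end{remark}

The integrability that is part of \eqref{eq_inf} already controls the individual characteristics.

\begin{lemma}\label{lem_int}
Let $\eta$ be a Radon measure with $\cA f\in L^1(\eta)$ for all $f\in\test$. Then for every $R>0$
\[
\int_{B(0,R)}\Big(|a|+|b|+\int(1\wedge|y|^2)\,\Pi(\cdot,\diff y)\Big)\diff\eta+\int_{\{|x|\ge R+2\}}\Pi(x,B(0,R)-x)\,\eta(\diff x)<\infty .
\]
\end{lemma}

\begin{proof}
Choose a smooth $f_0$ with $0\le f_0\le1$, equal to $1$ on $B(0,R+1)$ and supported in $B(0,R+2)$. Put $f_i(x)=x_if_0(x)$ and $\mathbf f=(f_0,\dots,f_d)$. For $|x|<R$,
\[
\sum_{i=0}^d\big(\cA f_i^2-2f_i\cA f_i\big)(x)=\tr b(x)+\int|\mathbf f(x+y)-\mathbf f(x)|^2\,\Pi(x,\diff y).
\]
If $|x|\le R$, then $\mathbf f(z)=\mathbf f(x)$ only for $z=x$. Hence, by compactness, $|\mathbf f(x+y)-\mathbf f(x)|\ge c(1\wedge|y|)$ with some $c>0$. This bounds $b$ and $\Pi$. For the drift use
\[
a_i(x)=\cA f_i(x)-\int_{\{|y|\ge1\}}(f_i(x+y)-f_i(x))\,\Pi(x,\diff y),\qquad|x|<R .
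\]
Finally, $\Pi(x,B(0,R)-x)\le\cA f_0(x)$ for $|x|\ge R+2$.
\end{proof}

We next write the small jumps as a second-order term of small mass, much as is done with the double-integrated tails in \cite{BO}. For $\delta\in(0,1)$ and Borel $u:\real^d\to\mathds{C}$ with $|u|\le1$ define matrix-valued measures by
\[
N_u^\delta(B)=\int u(x)\int_{\{|y|<\delta\}}\int_0^1(1-t)\,yy^T\,\bone_B(x+ty)\,\diff t\,\Pi(x,\diff y)\,\eta(\diff x),\qquad M_u^\delta=\tfrac12ub\eta+N_u^\delta,
\]
and let $a_\delta(x)=a(x)-\int_{\{\delta\le|y|<1\}}y\,\Pi(x,\diff y)$.

\begin{lemma}\label{lem_dec}
In the setting of Lemma \ref{lem_int} there are constants $C_{\delta,R}$, independent of $u$, such that for all $f\in\mathcal C_c^\infty(B(0,R))$
\begin{align}\label{eq_dec}
\Big|\int u\,\cA f\,\diff\eta-\int\hess f\cdot\diff M_u^\delta-\int u\,a_\delta\cdot\nabla f\,\diff\eta\Big|\le C_{\delta,R}\|f\|_\infty .
\end{align}
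Moreover, $a_\delta$ is locally $\eta$-integrable, and $\sup_u|N_u^\delta|(B(0,R))\to0$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
By Taylor's formula, the expression inside the modulus equals
\[
\int u(x)\int_{\{|y|\ge\delta\}}(f(x+y)-f(x))\,\Pi(x,\diff y)\,\eta(\diff x).
\]
Lemma \ref{lem_int} bounds this term and $a_\delta$. Further, $|N_u^\delta|(B(0,R))\le\int_{B(0,R+1)}\int_{\{|y|<\delta\}}|y|^2\,\Pi(x,\diff y)\,\eta(\diff x)$, which tends to $0$ by dominated convergence.
\end{proof}

\section{Approximation of infinitesimally invariant measures by equilibria of Markov chains}\label{sec_inf}

Throughout this section $\eta$ is an infinitesimally invariant probability measure of $\cA$, and $m,k$ satisfy \eqref{eq_minor} with $m(\real^d)=1$.

\subsection{The approximating chains}

Each step of the $n$-th chain has two parts. The first part is explicit and performs some of the jumps. Set
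\[
K_n(x,\diff z)=(k(x,z)\wedge n)\,m(\diff z),\qquad J_nf=f+n^{-2}(K_nf-fK_n1).
\]
Since $K_n1\le n$, the operator $J_n$ is given by a probability kernel, and
\begin{align}\label{eq_J}
\|J_nf-f\|_\infty\le2\|f\|_\infty/n .
\end{align}
The second part is implicit. It accounts for the rest of $\cA$ and restores the law $\eta$.

\begin{lemma}\label{lem_chain}
For every $n\in\nat$ there is a probability kernel $G_n$ such that $S_n=J_nG_n$ satisfies $\eta S_n=\eta$, and such that $Q_n=n^2(S_n-I)$ satisfies
\begin{align}\label{eq_exact}
Q_nJ_nf=S_n\cA f\quad\eta\text{-a.e.}\qquad\text{for all }f\in\test .
\end{align}
Moreover, $S_n\to I$ strongly on $L^1(\eta)$.
\end{lemma}

\begin{proof}
Fix $n$ and omit it from the notation. Put $h=n^{-2}$, $\cA^0f=\cA f-(Kf-fK1)$ and
\[
Hf=Jf-h\cA f=f-h\cA^0f .
\]
Let $\mathbf f=(f_1,\dots,f_N)$ consist of test functions, and let $\Phi$ be smooth and convex with bounded gradient. The difference $\cA^0\Phi(\mathbf f)-\nabla\Phi(\mathbf f)\cdot\cA^0\mathbf f$ at a point $x$ equals
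\[
\tfrac12\sum_{i,j}\partial_i\partial_j\Phi(\mathbf f(x))\,\nabla f_i(x)\cdot b(x)\nabla f_j(x)
\]
plus the integral of $\Phi(\mathbf f(z))-\Phi(\mathbf f(x))-\nabla\Phi(\mathbf f(x))\cdot(\mathbf f(z)-\mathbf f(x))$ against $\Pi(x,\diff z-x)-K(x,\diff z)$. Both terms are non-negative, by convexity and \eqref{eq_minor}. As $\Phi(\mathbf f)-\Phi(0)$ is a test function, \eqref{eq_inf} gives
\[
\int\Phi(\mathbf f)\,\diff(\eta J)=\int\big(\Phi(\mathbf f)-h\cA^0\Phi(\mathbf f)\big)\diff\eta\le\int\big(\Phi(\mathbf f)-h\nabla\Phi(\mathbf f)\cdot\cA^0\mathbf f\big)\diff\eta\le\int\Phi(H\mathbf f)\,\diff\eta .
\]
Theorem \ref{thm_strassen} thus yields $(\xi,\zeta)$ with $\EE[\zeta|\xi]=\xi$, where $\xi$ has the law of $\mathbf f$ under $\eta J$ and $\zeta$ has the law of $H\mathbf f$ under $\eta$. Given $(\xi,\zeta)$, draw $Z$ from $\eta J$ conditioned on $\mathbf f=\xi$ and, independently, $Y$ from $\eta$ conditioned on $H\mathbf f=\zeta$. Then $Z\sim\eta J$, $Y\sim\eta$ and $\EE[H\mathbf f(Y)|Z]=\mathbf f(Z)$.

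For a test function $f$ let $\Gamma_f$ be the set of couplings $\pi$ of $\eta J$ and $\eta$ such that
\[
\int g(z)\big(Hf(y)-f(z)\big)\,\pi(\diff z,\diff y)=0\quad\text{for all bounded continuous }g.
\]
The second marginal is fixed, and $Hf$ is an $L^1(\eta)$-limit of bounded continuous functions. Hence $\Gamma_f$ is a closed subset of the weakly compact set of all couplings. We have just shown that finitely many of these sets always intersect, so they have a common element $\pi$. Disintegrate it as $\pi(\diff z,\diff y)=\eta J(\diff z)G(z,\diff y)$. Then $\eta JG=\eta$, and $GHf=f$ holds $\eta J$-a.e. Applying $J$ gives $SJf-hS\cA f=Jf$ $\eta$-a.e., which is \eqref{eq_exact}.

By \eqref{eq_J} and \eqref{eq_exact}, $\|S_nf-f\|_1\le4\|f\|_\infty/n+n^{-2}\|\cA f\|_1$ for test functions. These are dense in $L^1(\eta)$, and the last claim follows.
\end{proof}

We write
\begin{align}\label{eq_energy}
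\cE_n(v)=\frac{n^2}2\iint|v(y)-v(x)|^2\,S_n(x,\diff y)\,\eta(\diff x)=-\operatorname{Re}\int\overline v\,Q_n^*v\,\diff\eta
\end{align}
for the energy of the $n$-th chain. Since $S_n\ge n^{-2}K_nG_n$, Jensen's inequality shows that for bounded Borel $v$ and $j\le n$
\begin{align}\label{eq_jumpenergy}
\iint|G_nv(z)-v(x)|^2\,K_j(x,\diff z)\,\eta(\diff x)\le2\cE_n(v).
\end{align}
The landing point $z$ is evaluated through $G_nv$ and not through $v$. This matters because $\eta K_j$ may be singular with respect to $\eta$.

\subsection{Compactness}

From now on, sequences indexed by $n$ may run through any infinite subset of $\nat$.

\begin{theorem}\label{thm_compact}
Assume that $\eta$ is concentrated on $\Omega_1\cup\Omega_2\cup\Omega_3$. Then every sequence $(v_n)$ with
\[
\sup_n\big(\|v_n\|_\infty+\|Q_n^*v_n\|_1\big)<\infty
\]
is relatively compact in $L^1(\eta)$.
\end{theorem}

The proof needs three lemmas. The first one deals with $\Omega_2$, the other two with $\Omega_1$.

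\begin{lemma}\label{lem_jump}
If $|v_n|\le1$ and $\cE_n(v_n)\le C$ for all $n$, then $(v_n)$ is relatively compact in $L^1(\eta|_{\Omega_2})$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $G_nv_n$ converges weak$^*$ in $L^\infty(m)$. Fix $j,N\in\nat$. On $A=\{K_j1\ge N\}$ the functions $\bar v_n=K_jG_nv_n/K_j1$ are bounded by $1$ and converge pointwise. By \eqref{eq_jumpenergy} and Jensen's inequality, $\int_A|v_n-\bar v_n|^2\,\diff\eta\le2C/N$ for $n\ge j$. Therefore
\[
\limsup_{n,n'\to\infty}\int_{\Omega_2}|v_n-v_{n'}|\,\diff\eta\le2\sqrt{2C/N}+2\eta(\Omega_2\setminus A).
\]
As $K_j1\uparrow\infty$ on $\Omega_2$, we may let first $j\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem_ac}
The restriction of $\eta$ to $\Omega_1$ is absolutely continuous with respect to Lebesgue measure.
\end{lemma}

\begin{proof}
Apply \eqref{eq_dec} with $u=1$ and $\delta=\frac12$, and put $M=M_1^\delta$ and $F=a_\delta\eta$. By \eqref{eq_inf} and the Riesz representation theorem there is a finite measure $F_0$ on $B(0,R)$ with $\hess\cdot M-\nabla\cdot F+F_0=0$ in this ball. Let $\mu=(M,F,F_0)$, and let $Z\subset\Omega_1\cap B(0,R)$ be a Borel set with $\Leb(Z)=0$. Since $N_1^\delta$ is positive semidefinite, we have $\eta\ll|\mu|$ on $Z$ and
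\[
\frac{\diff M}{\diff|\mu|}\ge\frac12\,b\,\frac{\diff\eta}{\diff|\mu|}\quad|\mu|\text{-a.e.\ on }Z .
\]
By Theorem \ref{thm_dpr} the left-hand side is not positive definite $|\mu|$-a.e.\ on $Z$, whereas $b$ is positive definite on $Z$. Hence $\diff\eta/\diff|\mu|=0$ there, and $\eta(Z)=0$.
\end{proof}

The parameters $\theta_n$ in the next lemma are only needed for the long-time behavior.

\begin{lemma}\label{lem_diff}
Let $\theta_n\in\real$, and let $|u_n|\le1$ with $u_n\to0$ weak$^*$ in $L^\infty(\eta)$. Assume that
\begin{align}\label{eq_bounded}
\Big|\int u_n(\cA f-i\theta_nf)\,\diff\eta\Big|\le C\|f\|_\infty\quad\text{for all $n$ and all }f\in\test .
\end{align}
Then $\int_{\Omega_1}|u_n|\,\diff\eta\to0$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the density of the absolutely continuous part of $\eta$. We proceed in four steps.

\smallskip
(1) \textit{Freeze the diffusion matrix.} Fix $x_0\in\Omega_1$, $r>0$ and $\delta\in(0,1)$. Put $b_0=b(x_0)$ and $\cA_0=\frac12b_0\cdot\hess$. Choose $\chi\in\mathcal C_c^\infty(B(x_0,2r))$ with $0\le\chi\le1$ and $\chi=1$ on $B(x_0,r)$, and set
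\[
\mu_n=\chi u_n\eta,\qquad E_n=\chi\big(\tfrac12u_n(b-b_0)\eta+N^\delta_{u_n}\big).
\]
Then $\chi M_{u_n}^\delta=\frac12b_0\mu_n+E_n$. The measures $\mu_n$ and $E_n$ are bounded in total variation. They tend to $0$ weakly, since integrating a fixed bounded continuous function against them means integrating $u_n$ against a fixed element of $L^1(\eta)$.

Insert $f=\chi\psi$ with smooth $\psi$ into \eqref{eq_dec} and \eqref{eq_bounded}. The product rule gives
\[
\Big|\int(1+i\theta_n-\cA_0)\psi\,\diff\mu_n-\int\hess\psi\cdot\diff E_n\Big|\le C'\sup_{B(x_0,2r)}\big(|\psi|+|\nabla\psi|\big),
\]
where $C'$ does not depend on $n$. By the Hahn--Banach and Riesz theorems there are measures $F_n$ and $F_{0,n}$ on the closure of $B(x_0,2r)$, bounded in total variation, such that
\begin{align}\label{eq_frozen}
(1+i\theta_n-\cA_0)\mu_n=\hess\cdot E_n-\nabla\cdot F_n+F_{0,n}.
\end{align}

(2) \textit{Invert the frozen operator.} Let $\gamma_t$ be the centered Gaussian density with covariance $tb_0$, and let $g_\theta=\int_0^\infty\ee^{-(1+i\theta)t}\gamma_t\,\diff t$. Since $\int|\nabla\gamma_t|\,\diff x\le ct^{-1/2}$, this is a Bochner integral in $W^{1,1}(\real^d)$. It depends continuously on $\theta$, and it tends to $0$ as $|\theta|\to\infty$ by the Riemann--Lebesgue lemma. Thus $\{g_\theta:\theta\in\real\}$ is relatively compact in $W^{1,1}(\real^d)$. Convolving \eqref{eq_frozen} with $g_{\theta_n}$ yields
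\begin{align}\label{eq_split}
\mu_n=g_{\theta_n}*(\hess\cdot E_n)+q_n,\qquad q_n=g_{\theta_n}*F_{0,n}-\sum_{j=1}^d\partial_jg_{\theta_n}*F_{n,j}.
\end{align}
By the Kolmogorov--Riesz criterion, $(q_n)$ is relatively compact in $L^1(\Leb)$. For a test function $\psi$, the functions $g_{\theta_n}*\hess\psi$ lie in a compact set for the uniform norm. So \eqref{eq_split} and the weak convergence of $\mu_n$ and $E_n$ show that $q_n\to0$ in the sense of distributions. Hence $q_n\to0$ in $L^1(\Leb)$.

\smallskip
(3) \textit{Apply the weak-type bound.} The symbols $\xi_j\xi_l/(1+i\theta+\frac12\xi\cdot b_0\xi)$ satisfy the hypothesis of Theorem \ref{thm_mikhlin} with a constant depending only on $b_0$ and $d$. Mollify \eqref{eq_split}, apply that theorem, and let the mollification parameter tend to $0$. The mollifications of $\mu_n$ converge Lebesgue-a.e.\ to $\chi u_n\varrho$, and those of $q_n$ to $q_n$. Fatou's lemma gives
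\[
\Leb\{|\chi u_n\varrho-q_n|>s\}\le C_0s^{-1}|E_n|(\real^d),\qquad s>0,
\]
with $C_0=C_0(b_0,d)$. Let $n\to\infty$, and afterwards $\delta\downarrow0$. By step (2) and Lemma \ref{lem_dec},
\begin{align}\label{eq_local}
\limsup_{n\to\infty}\Leb\{x\in B(x_0,r):|u_n(x)|\varrho(x)>2s\}\le\frac{C_0}s\int_{B(x_0,2r)}|b-b(x_0)|\,\diff\eta .
\end{align}

(4) \textit{Differentiate.} By the Lebesgue--Besicovitch theorem, the last integral is $o(\eta(B(x_0,2r)))$ as $r\downarrow0$ for $\eta$-a.e.\ $x_0$. Also, $\eta(B(x_0,2r))=O(r^d)$ for Lebesgue-a.e.\ $x_0$. So \eqref{eq_local} shows that every weak$^*$ limit point of $\bone_{\{|u_n|\varrho>2s\}}$ in $L^\infty(\Leb)$ vanishes a.e.\ on $\Omega_1\cap\{\varrho>0\}$. Together with Lemma \ref{lem_ac} this yields
\[
\limsup_{n\to\infty}\int_{\Omega_1}|u_n|\,\diff\eta=\limsup_{n\to\infty}\int_{\Omega_1}|u_n|\varrho\,\diff x\le\int(2s\wedge\varrho)\,\diff x .
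\]
The right-hand side tends to $0$ as $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_compact}]
We may assume that $|v_n|\le\frac12$ and $\|Q_n^*v_n\|_1\le C$, and pass to a subsequence with a weak$^*$ limit $v$. It converges at each point of the countable set $\Omega_3$. By \eqref{eq_energy} the energies $\cE_n(v_n)$ are bounded, so Lemma \ref{lem_jump} gives $v_n\to v$ in $L^1(\eta|_{\Omega_2})$.

Now let $v_n'=S_n^*v_n=v_n+n^{-2}Q_n^*v_n$. Then $|v_n'|\le\frac12$ and $\|v_n'-v_n\|_1\to0$. For every test function $f$, \eqref{eq_exact} gives
\[
\Big|\int v_n'\,\cA f\,\diff\eta\Big|=\Big|\int v_n\,Q_nJ_nf\,\diff\eta\Big|=\Big|\int(Q_n^*v_n)\,J_nf\,\diff\eta\Big|\le C\|f\|_\infty .
\]
The limit $v$ obeys the same bound. Lemma \ref{lem_diff} with $u_n=v_n'-v$ and $\theta_n=0$ shows that $v_n\to v$ in $L^1(\eta|_{\Omega_1})$.
\end{proof}

\section{Invariance for associated Markov processes}\label{sec_markov}

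\subsection{Probability measures}

Let $\real^d\cup\{\infty\}$ be the one-point compactification, and extend test functions $f$, as well as $\cA f$, by $0$ at $\infty$. We call a process $(X_t)_{t\ge0}$ with c\`adl\`ag paths in this space a \textbf{Markov process associated to} $\cA$ if, in its completed natural filtration $(\mathcal F_t)$, the following holds.
\begin{itemize}
\item For every $f\in\test$ the process $f(X_t)-\int_0^t\cA f(X_s)\,\diff s$ is a martingale.
\item There are probability kernels $(p_t)_{t\ge0}$ with $\PP(X_{s+t}\in B\,|\,\mathcal F_s)=p_t(X_s,B)$ a.s.\ for all $s,t\ge0$ and all Borel sets $B$.
\end{itemize}
In particular, such a process is time-homogeneous. Visits to $\infty$ will be excluded by the condition
\begin{align}\label{eq_cutoff}
\text{there are $\chi_j\in\test$ with $0\le\chi_j\le1$, $\chi_j\to1$ pointwise and $\int|\cA\chi_j|\,\diff\eta\to0$.}
\end{align}
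It holds, for example, if $|a|+|b|+\int(1\wedge|y|^2)\Pi(\cdot,\diff y)$ is $\eta$-integrable: take $\chi_j=\chi(\cdot/j)$ with $\chi=1$ near $0$ and use dominated convergence.

\begin{theorem}\label{thm_main}
Let $\cA$ be a L\'evy-type operator with Borel characteristics, and let $\eta$ be a probability measure on $\real^d$ with $\cA f\in L^1(\eta)$ for all $f\in\test$. Assume that $\cA$ is non-degenerate with respect to $\eta$. Then the following are equivalent.
\begin{enumerate}
\item The measure $\eta$ is infinitesimally invariant for $\cA$.
\item There is a strongly continuous semigroup $(T_t)_{t\ge0}$ of Markov operators on $L^1(\eta)$ whose generator extends $(\cA,\test)$.
\item There is a stationary Markov process $(X_t)_{t\ge0}$ associated to $\cA$ with $X_t\sim\eta$.
\end{enumerate}
If also \eqref{eq_cutoff} holds, then the process in \textup{(iii)} a.s.\ has c\`adl\`ag paths in $\real^d$.
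\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). With the chains of Lemma \ref{lem_chain} define, for $\lambda>0$,
\[
V_{n,\lambda}=(\lambda-Q_n^*)^{-1}=\sum_{j\ge0}\frac{n^{2j}}{(\lambda+n^2)^{j+1}}(S_n^*)^j .
\]
Each $\lambda V_{n,\lambda}$ is a Markov operator. For bounded $g$, the functions $v_n=V_{n,\lambda}g$ satisfy $\|v_n\|_\infty\le\|g\|_\infty/\lambda$ and $\|Q_n^*v_n\|_1=\|\lambda v_n-g\|_1\le2\|g\|_1$. By Theorem \ref{thm_compact} they are relatively compact in $L^1(\eta)$.

We apply a diagonal argument to rational $\lambda$ and a countable dense set of bounded functions $g$. Since $\|V_{n,\lambda}-V_{n,\lambda'}\|\le|\lambda-\lambda'|/(\lambda\lambda')$, this gives a subsequence along which
\begin{align}\label{eq_strong}
V_{n,\lambda}\to V_\lambda\quad\text{strongly on $L^1(\eta)$ for all }\lambda>0 .
\end{align}
The convergence is strong, so the resolvent equation passes to the limit. It then also holds for $R_\lambda=V_\lambda^*$, and each $\lambda R_\lambda$ is a Markov operator.

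For bounded $g$ and $f\in\test$, \eqref{eq_exact} yields
\[
\int g\,J_nf\,\diff\eta=\int v_n\,(\lambda J_nf-S_n\cA f)\,\diff\eta .
\]
Here $J_nf\to f$ uniformly and $S_n\cA f\to\cA f$ in $L^1(\eta)$. Letting $n\to\infty$ we find
\begin{align}\label{eq_res}
R_\lambda(\lambda f-\cA f)=f .
\end{align}
In particular $\|\lambda R_\lambda f-f\|_1\le\|\cA f\|_1/\lambda$, so that $\lambda R_\lambda\to I$ strongly as $\lambda\to\infty$. By the Hille--Yosida theorem, $(R_\lambda)$ is the resolvent of a strongly continuous contraction semigroup $(T_t)$. Its generator extends $\cA$ by \eqref{eq_res}. The operators $T_t=\lim_{j\to\infty}(\frac jtR_{j/t})^j$ are Markov operators.

\smallskip
(ii)$\Rightarrow$(iii). Represent $T_t$ by a kernel $p_t$. The semigroup property and $\eta p_t=\eta$ make the corresponding finite-dimensional distributions consistent, so Kolmogorov's theorem gives a stationary process with these transition kernels. By strong continuity it is continuous in probability, and we take a measurable version. The identity $T_tf-f=\int_0^tT_s\cA f\,\diff s$ gives the martingale property.

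Martingale regularization shows that, a.s., $f(X_t)$ has one-sided limits along the rationals for all $f$ in a countable uniformly dense subset of $\test$. Hence $X_t$ has such limits in $\real^d\cup\{\infty\}$. The right limits define a c\`adl\`ag modification.

\smallskip
(iii)$\Rightarrow$(i). Take expectations in the martingale property.

\smallskip
Finally, assume \eqref{eq_cutoff}. The process $1-\chi_j(X_t)+\int_0^t|\cA\chi_j|(X_s)\,\diff s$ is a non-negative submartingale. Doob's inequality gives
\[
\PP\big(\chi_j(X_t)=0\text{ for some }t\le T\big)\le\int(1-\chi_j)\,\diff\eta+T\|\cA\chi_j\|_1\longrightarrow0 .
\]
Thus the path a.s.\ stays in a compact subset of $\real^d$ up to time $T$.
\end{proof}

\begin{remark}
The hypotheses do not see the characteristics on $\eta$-null sets. Accordingly, the kernels $p_t$ are determined, and satisfy the Chapman--Kolmogorov equations, only $\eta$-a.e. By \cite{BBR}, the resolvent $(R_\lambda)$ is that of a right process on an extension of $\real^d$ by an $\eta$-null set. We do not claim that the process is unique.
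\end{remark}

\begin{example}
The point $\infty$ cannot be dispensed with in general. As in the examples of \cite{BKRS}, let $d=1$, $\cA f=\frac12f''+(\ee^{x^2}-x)f'$ and $\eta(\diff x)=\pi^{-1/2}\ee^{-x^2}\diff x$. Then $\int\cA f\,\diff\eta=\pi^{-1/2}\int f'\,\diff x=0$, but the diffusion explodes by Feller's test. The process of Theorem \ref{thm_main} returns from $\infty$ without spending time there.
\end{example}

\subsection{Long-time behavior}

The compactness behind Theorem \ref{thm_main} also gives convergence to equilibrium, without any Lyapunov function.

\begin{theorem}\label{thm_conv}
Let $\eta$ be an infinitesimally invariant probability measure with respect to which $\cA$ is non-degenerate. Then the process in Theorem \ref{thm_main} can be chosen with the following property. There are finitely or countably many disjoint Borel sets $B_l$ of positive measure, with $\sum_l\eta(B_l)=1$, such that each $\eta_l=\eta(\,\cdot\,|B_l)$ is invariant and
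\[
\nu p_t\longrightarrow\sum_l\nu(B_l)\,\eta_l\quad\text{in total variation as }t\to\infty
\]
for every probability measure $\nu\ll\eta$. If in addition
\begin{align}\label{eq_overlap}
\int k(x,z)k(x',z)\,m(\diff z)>0\quad\text{for $\eta\otimes\eta$-a.e.\ }(x,x'),
\end{align}
then the limit is $\eta$ for all such $\nu$.
\end{theorem}

\begin{proof}
We use the process constructed above, and $n$ runs through the subsequence in \eqref{eq_strong}. On bounded functions, the convergence in \eqref{eq_strong} also holds in $L^2(\eta)$. The semigroup $(T_t^*)$ is strongly continuous on $L^2(\eta)$ with resolvent $(V_\lambda)$, and $T_t^*g(X_t)=\EE[g(X_0)|X_t]$.

\smallskip
(1) \textit{The operator $V_1$ maps bounded subsets of $L^\infty(\eta)$ to relatively compact subsets of $L^2(\eta)$.}
Given a bounded sequence $(g_j)$, choose $n_1<n_2<\dots$ with $\|V_{n_j,1}g_j-V_1g_j\|_1\le1/j$. Theorem \ref{thm_compact} applies to $V_{n_j,1}g_j$, and uniform boundedness upgrades compactness from $L^1(\eta)$ to $L^2(\eta)$.

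\smallskip
(2) \textit{The invariant $\sigma$-field is purely atomic.}
Let $\cI$ consist of the Borel sets $B$ with $\bone_B(X_0)=\bone_B(X_t)$ a.s.\ for each $t$. The fixed space of $(T_t^*)$ is $L^2(\cI)$. Since $\bone_B=V_1\bone_B$ for $B\in\cI$, these indicators form a relatively compact set by step (1). This is impossible if $\cI$ has a non-atomic part. We let $B_l$ be the atoms of $\cI$.

\smallskip
(3) \textit{There are no non-zero imaginary eigenvalues.}
Suppose that $T_t^*u=\ee^{i\theta t}u$ for all $t$, where $u\in L^2(\eta)$ and $\theta\in\real\setminus\{0\}$. The conditional expectation preserves the norm of $u(X_0)$, so $u(X_0)=\ee^{i\theta t}u(X_t)$ a.s. Hence the functions $u_j=(u/|u|)^j\bone_{\{u\ne0\}}$, $j\in\nat$, satisfy $u_j(X_0)=\ee^{ij\theta t}u_j(X_t)$ and $T_t^*u_j=\ee^{ij\theta t}u_j$. By stationarity they are mutually orthogonal, so they tend to $0$ weak$^*$. As $|u_j|=\bone_{\{u\ne0\}}$, it suffices to show that they tend to $0$ in $L^1(\eta)$.

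On $\Omega_3$ this is clear. Differentiating $\int u_j\,T_tf\,\diff\eta=\ee^{ij\theta t}\int u_jf\,\diff\eta$ at $t=0$ gives $\int u_j(\cA f-ij\theta f)\,\diff\eta=0$ for all test functions. So Lemma \ref{lem_diff} settles $\Omega_1$.

For $\Omega_2$, fix $j$ and let $w_n=(1-ij\theta)V_{n,1}u_j$. Then $w_n\to u_j$ and $Q_n^*w_n=w_n-(1-ij\theta)u_j\to ij\theta u_j$ in $L^2(\eta)$. By \eqref{eq_energy}, $\cE_n(w_n)\to0$. Projecting the values of $w_n$ onto the closed unit disc increases neither the energy nor the distance to $u_j$. We therefore find $n_1<n_2<\dots$ and functions $v_{n_j}$ with
\[
|v_{n_j}|\le1,\qquad\cE_{n_j}(v_{n_j})\le1,\qquad\|v_{n_j}-u_j\|_1\le1/j .
\]
By Lemma \ref{lem_jump}, $(u_j)$ is relatively compact in $L^1(\eta|_{\Omega_2})$, and thus tends to $0$ there. Hence $u=0$.

\smallskip
(4) \textit{Convergence.}
For bounded $g$, the orbit $T_t^*V_1g=V_1T_t^*g$ is relatively compact in $L^2(\eta)$ by step (1). The functions $V_1g$ are dense, so all orbits are relatively compact. By Theorem \ref{thm_jdlg} and step (3), $T_t^*$ converges strongly. The mean ergodic theorem identifies the limit as the conditional expectation given $\cI$. By density the convergence extends to $L^1(\eta)$. Since $\nu p_t=(T_t^*g)\eta$ for $\nu=g\eta$, the first claim follows.

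\smallskip
(5) \textit{Ergodicity under \eqref{eq_overlap}.}
Let $B\in\cI$ and $v_n=V_{n,1}\bone_B$. Then $v_n\to\bone_B$, and $\cE_n(v_n)=\int v_n(\bone_B-v_n)\,\diff\eta\to0$. Let $\tilde v$ be a weak$^*$ limit point of $G_nv_n$ in $L^\infty(m)$. By \eqref{eq_jumpenergy} with $j=1$ and weak lower semicontinuity, $\tilde v(z)=\bone_B(x)$ for $k(x,z)\,m(\diff z)\,\eta(\diff x)$-a.e.\ $(x,z)$. Thus $k(x,\cdot)k(x',\cdot)=0$ $m$-a.e.\ for almost all $x\in B$ and $x'\notin B$. Now \eqref{eq_overlap} forces $\eta(B)\in\{0,1\}$.
\end{proof}

\subsection{Infinite measures}

An infinite measure may carry mass to or from infinity, and in general we obtain only sub-invariance. The following theorem extends the existence result of \cite{Sta} to operators with jumps and with Borel diffusion matrix.

\begin{theorem}\label{thm_radon}
Let $\eta$ be an infinite, infinitesimally invariant Radon measure with respect to which $\cA$ is non-degenerate. Then there is a strongly continuous semigroup $(T_t)_{t\ge0}$ of positive contractions on $L^1(\eta)$, also contractive in the $L^\infty$-norm, whose generator extends $(\cA,\test)$. If \eqref{eq_cutoff} holds, then $\int T_tf\,\diff\eta=\int f\,\diff\eta$ for all $f\in L^1(\eta)$, and the monotone extension of $T_t$ satisfies $T_t1=1$.
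\end{theorem}

\begin{proof}
Choose a continuous $c:\real^d\to(0,1]$ with $\int c\,\diff\eta=1$. Then $c\eta$ is infinitesimally invariant for $c^{-1}\cA$, and this operator is non-degenerate with the same $m$ and $k$. Let $J_n,S_n,Q_n$ be the objects of Section \ref{sec_inf} for this pair, with adjoints taken with respect to $c\eta$. We have $cQ_n^*=n^2(P_n-I)$, where $P_n=(1-c)I+cS_n^*$ is positive, fixes constants and preserves $\eta$-integrals.

To keep mass from escaping we add a killing rate $\epsilon|x|$ with $\epsilon>0$. With the multiplication operator $D=(\lambda+\epsilon|x|+n^2)^{-1}$, set
\[
V^\epsilon_{n,\lambda}=(\lambda+\epsilon|x|-cQ_n^*)^{-1}=\sum_{j\ge0}(n^2DP_n)^jD .
\]
These operators are positive, decrease in $\epsilon$, and satisfy the resolvent equation in $\lambda$. Let $g\in L^1(\eta)\cap L^\infty(\eta)$ and $v_n=V^\epsilon_{n,\lambda}g$. Then $\|v_n\|_\infty\le\|g\|_\infty/\lambda$, and integrating the equation for $V^\epsilon_{n,\lambda}|g|$ shows that
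\begin{align}\label{eq_tight}
\int(\lambda+\epsilon|x|)\,|v_n|\,\diff\eta\le\int|g|\,\diff\eta .
\end{align}
Hence $\int|Q_n^*v_n|\,c\,\diff\eta\le2\int|g|\,\diff\eta$. By Theorem \ref{thm_compact} the sequence $(v_n)$ is relatively compact in $L^1(c\eta)$, and by \eqref{eq_tight} also in $L^1(\eta)$.

Along a subsequence, $V^\epsilon_{n,\lambda}$ therefore converges strongly on $L^1(\eta)$ to some $V_\lambda^\epsilon$, for all $\lambda>0$ and all $\epsilon\in\{1,\frac12,\frac13,\dots\}$. For $f\in\test$, \eqref{eq_exact} gives
\[
\int\big((\lambda+\epsilon|x|)v_n-g\big)J_nf\,\diff\eta=\int v_n\,S_n(c^{-1}\cA f)\,c\,\diff\eta .
\]
Using \eqref{eq_J} and \eqref{eq_tight} we obtain $\int V_\lambda^\epsilon g\,(\lambda f+\epsilon|x|f-\cA f)\,\diff\eta=\int gf\,\diff\eta$ in the limit.

As $\epsilon\downarrow0$, the operators $V^\epsilon_\lambda$ increase, and hence converge strongly, to operators $V_\lambda$ satisfying the resolvent equation. Their adjoints $R_\lambda$ with respect to $\eta$ are positive and satisfy \eqref{eq_res}, and $\lambda R_\lambda$ is a contraction on both $L^1(\eta)$ and $L^\infty(\eta)$. The semigroup is now obtained as in Theorem \ref{thm_main}.

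Assume \eqref{eq_cutoff}, and let $w=1-\lambda R_\lambda^*1$, so that $0\le w\le1$. By \eqref{eq_inf} and \eqref{eq_res}, $\int w\,(\lambda f-\cA f)\,\diff\eta=0$ for all test functions. Taking $f=\chi_j$ gives $\lambda\int w\chi_j\,\diff\eta\le\int|\cA\chi_j|\,\diff\eta\to0$, so $w=0$. Thus $\lambda R_\lambda$, and with it $T_t$, preserves integrals. Finally, $T_t\chi_j-\chi_j=\int_0^tT_s\cA\chi_j\,\diff s\to0$ in $L^1(\eta)$, and $T_t\chi_j\le T_t1\le1$. This proves $T_t1=1$.
\end{proof}

\section{SDEs with Borel coefficients}\label{sec_sde}

Let $(L_t)_{t\ge0}$ be a L\'evy process in $\real^\ell$ with triplet $(\gamma,\Sigma,\Upsilon)$, and let $\phi:\real^d\to\real^{d\times\ell}$ be Borel measurable. The SDE
\begin{align}\label{eq_sde}
\diff X_t=\phi(X_{t-})\,\diff L_t
\end{align}
corresponds to the operator
\begin{align*}
\cA f(x)={}&\phi(x)\gamma\cdot\nabla f(x)+\tfrac12\big(\phi(x)\Sigma\phi(x)^T\big)\cdot\hess f(x)\\
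&+\int\big(f(x+\phi(x)y)-f(x)-\nabla f(x)\cdot\phi(x)y\bone_{\{|y|<1\}}\big)\Upsilon(\diff y).
\end{align*}
It has the form \eqref{eq_op}, where $\Pi(x,\cdot)$ is the image of $\Upsilon$ under $\phi(x)$, restricted to $\real^d\setminus\{0\}$. The next theorem should be compared with \cite[Thm.~6.2]{BO}, which assumes Lipschitz coefficients, the Feller property and a core, but allows degenerate noise.

\begin{theorem}\label{thm_sde}
Let $\eta$ be a probability measure with $\int|\phi(x)|^2(1+|x|)^{-2}\,\eta(\diff x)<\infty$. Assume that for $\eta$-a.e.\ $x$ at least one of the following holds.
\begin{enumerate}
\item The matrix $\phi(x)\Sigma\phi(x)^T$ is invertible.
\item The absolutely continuous part of $\Pi(x,\cdot)$ has infinite mass.
\item $\phi(x)=0$.
\end{enumerate}
Then $\eta$ is the marginal law of a stationary, time-homogeneous Markov weak solution of \eqref{eq_sde} if and only if \eqref{eq_inf} holds.
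\end{theorem}

\begin{proof}
Suppose that $|f|$, $(1+|x|)|\nabla f|$ and $(1+|x|)^2|\hess f|$ are bounded by $C$. Then
\[
|f(x+z)-f(x)-\nabla f(x)\cdot z|\le C'|z|^2(1+|x|)^{-2}\quad\text{for all }x,z,
\]
as one sees by distinguishing whether or not $|z|\le(1+|x|)/2$. Consequently
\[
|\cA f(x)|\le C''\big(1+|\phi(x)|^2(1+|x|)^{-2}\big),
\]
with $C''$ depending only on $C$ and the triplet of $L$. In particular $\cA f\in L^1(\eta)$ for all test functions, and necessity follows from It\^o's formula.

Conversely, assume \eqref{eq_inf}. The bound above holds uniformly for $\chi_j=\chi(\cdot/j)$, where $\chi$ is a cut-off function equal to $1$ near $0$. Since $\cA\chi_j\to0$ pointwise, dominated convergence yields \eqref{eq_cutoff}. Let $Z=\{\phi=0\}$. As $\cA f=0$ on $Z$, the restriction of $\eta$ to $\real^d\setminus Z$ is infinitesimally invariant. Unless it vanishes, Theorem \ref{thm_main} applies to its normalization. Mixing the resulting process with constant paths started in $Z$ gives a stationary Markov process associated to $\cA$, with marginal law $\eta$ and c\`adl\`ag paths in $\real^d$. By localization it is a semimartingale with the characteristics prescribed by \eqref{eq_sde}, and hence a weak solution, see \cite[Thms.~II.2.42 and III.2.26]{JS}.
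\end{proof}

\begin{example}
Let $d=\ell=1$, and suppose that $\Sigma>0$ or that $\Upsilon$ has an infinite absolutely continuous part. This covers all non-deterministic stable processes. Then one of (i)--(iii) holds at every point. So for \emph{every} Borel function $\phi$ of at most linear growth, the probability solutions of \eqref{eq_inf} are exactly the invariant laws of the stationary, time-homogeneous Markov weak solutions of \eqref{eq_sde}.
\end{example}

\begin{example}
Let $\varrho>0$ be any Borel probability density on $\real$. Let $(L_t)_{t\ge0}$ be a driftless subordinator with finite mean whose L\'evy measure $\Upsilon$ is infinite and has a strictly positive density on $(0,\infty)$, for instance a Gamma process. Put $\overline\Upsilon(y)=\Upsilon((y,\infty))\bone_{\{y>0\}}$. Following the sampling method of \cite{Oec}, consider
\[
\diff X_t=-\frac{(\overline\Upsilon*\varrho)(X_t)}{\varrho(X_t)}\,\diff t+\diff L_t .
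\]
The jump part of the corresponding operator is $\int f'(x+y)\overline\Upsilon(y)\,\diff y$. Fubini's theorem therefore shows that $\eta=\varrho\,\diff x$ satisfies \eqref{eq_inf} and that $\|\cA f\|_1\le2\|f'\|_\infty\EE[L_1]$. The latter bound gives \eqref{eq_cutoff}. Moreover, $\Omega_2=\real$ and \eqref{eq_overlap} holds.

By Theorems \ref{thm_main} and \ref{thm_conv}, the equation has a stationary, time-homogeneous Markov weak solution whose transition kernels drive every absolutely continuous initial law to $\eta$ in total variation. The drift may be discontinuous everywhere and unbounded on every interval.
\end{example}

\section{Degenerate operators}\label{sec_deg}

Lemma \ref{lem_chain} holds for every L\'evy-type operator, with $k=0$ if necessary. Non-degeneracy enters the proof of Theorem \ref{thm_main} only through the strong convergence \eqref{eq_strong}. Without it, the operators $V_{n,\lambda}$ still have weak limit points, and their adjoints satisfy \eqref{eq_res}. But products are not weakly continuous, so our argument no longer gives the resolvent equation.

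Theorem \ref{thm_conv} is false without non-degeneracy, as the uniform rotation of a circle in $\real^2$ shows. For Theorem \ref{thm_main} we have neither a proof nor a counterexample in the degenerate case. Natural open instances are first-order operators with Borel drift, kinetic operators with Borel coefficients, and SDEs with Borel coefficients driven by independent one-dimensional stable processes.

\begin{thebibliography}{99}\small

\bibitem{BT} R.~F. Bass and H.~Tang. The martingale problem for a class of stable-like processes. \emph{Stochastic Process. Appl.} 119 (2009), 1144--1167.

\bibitem{BO} A.~Behme and D.~Oechsler. Invariant measures of L\'evy-type operators and their associated Markov processes. arXiv preprint, August 2022.

\bibitem{BBR} L.~Beznea, N.~Boboc and M.~R\"ockner. Quasi-regular Dirichlet forms and $L^p$-resolvents on measurable spaces. \emph{Potential Anal.} 25 (2006), 269--282.

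\bibitem{BCR} L.~Beznea, I.~C\^impean and M.~R\"ockner. Regularization of the superposition principle: Potential theory meets Fokker--Planck equations. arXiv:2603.05174, 2026.

\bibitem{BK} A.~G. Bhatt and R.~L. Karandikar. Invariant measures and evolution equations for Markov processes characterized via martingale problems. \emph{Ann. Probab.} 21 (1993), 2246--2268.

\bibitem{BKRS} V.~I. Bogachev, N.~V. Krylov, M.~R\"ockner and S.~V. Shaposhnikov. \emph{Fokker--Planck--Kolmogorov Equations}. American Mathematical Society, 2015.

\bibitem{DPR} G.~De Philippis and F.~Rindler. On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math.} 184 (2016), 1017--1039.

\bibitem{Ech} P.~Echeverr\'ia. A criterion for invariant measures of Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 1--16.

\bibitem{EN} K.-J. Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

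\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Gra} L.~Grafakos. \emph{Classical Fourier Analysis}. Third edition, Springer, 2014.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{JX} Y.~Jiang and L.~Xu. A counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a nonlocal operator. arXiv:2610.16162, 2026.

\bibitem{KMS} V.~Knopova, Y.~Mokanu and R.~L. Schilling. Invariant measures of L\'evy-driven stochastic differential equations. arXiv:2606.25336, 2026.

\bibitem{KS} T.~G. Kurtz and R.~H. Stockbridge. Stationary solutions and forward equations for controlled and singular martingale problems. \emph{Electron. J. Probab.} 6 (2001), no.~17.

\bibitem{Nad} N.~Nadirashvili. Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997), 537--549.

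\bibitem{Oec} D.~Oechsler. L\'evy Langevin Monte Carlo. \emph{Stat. Comput.} 34 (2024).

\bibitem{RR} M.~Rehmeier and M.~R\"ockner. On nonlinear Markov processes in the sense of McKean. arXiv:2212.12424.

\bibitem{RXZ} M.~R\"ockner, L.~Xie and X.~Zhang. Superposition principle for non-local Fokker--Planck--Kolmogorov operators. \emph{Probab. Theory Related Fields} 178 (2020), 699--733.

\bibitem{Sta} W.~Stannat. (Nonsymmetric) Dirichlet operators on $L^1$: existence, uniqueness and associated Markov processes. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 28 (1999), 99--140.

\bibitem{Str} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36 (1965), 423--439.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Tar} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium, Vol.~IV}, Pitman, 1979, 136--212.

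\end{thebibliography}

\end{document}
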